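\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ff{{\mathcal F}}
\def\E{{\mathcal E}}
\def\A{{\mathbb A}}
\def\dd{{\mathrm d}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\begin{frontmatter}
\title{On the L\"uroth Problem for Linear Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ff$ be a partial differential field of characteristic 0 and $u$ a generic solution of a linear system over $\ff$, in any number of unknowns, whose solution space is strongly connected. If the system has no Darboux integral, we determine all differential fields between $\ff$ and $\ff\langle u\rangle$. Each of them is, in a unique way, the field of invariants of a differential algebraic group of affine substitutions, without translations, acting on a tuple of linear differential polynomials in $u$. If the system has a Darboux integral, this description fails over an extension of $\ff$. For the heat equation, and for the Laplace and wave equations in at least three variables, the only intermediate fields come from linear substitutions, powers and the Cole--Hopf transformation. As applications, we classify up to birational equivalence the differential varieties parametrized by the systems in the theorem, and we give an algorithm for their proper re-parametrization.
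\end{abstract}
\end{frontmatter}

\section{Introduction}

The L\"uroth problem asks which varieties can be parametrized by a vector space, and when the parametrization can be made birational. Algebraically, one wants to know the subfields of the function field of a vector space. L\"uroth \cite{Luroth} gave the answer for the line. From dimension three on, such subfields need not be rational \cite{AM}, and no classification of them is known.

Ritt \cite{Ritt} and Kolchin \cite{Kolchin1944,Kolchin1947} carried L\"uroth's theorem over to ordinary differential fields: if $u$ is a differential indeterminate over $\ff$, every differential field between $\ff$ and $\ff\langle u\rangle$ has a single generator. The corresponding statement is false for two indeterminates \cite{Ollivier} and for two derivations \cite{Kolchin1944}. For $m$ derivations and any number of indeterminates, Li and Wei \cite{LiWei} characterized the simple intermediate fields by a differential dimension polynomial. They used this to decide whether a parametrized partial differential curve has a proper re-parametrization.

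In these works the parameter space is an affine space, and so the varieties obtained have the largest possible differential type $m$. A determined partial differential equation has smaller type and is never parametrized in this way. The vector spaces available for it are the solution spaces of linear partial differential equations. The best known parametrization of this kind is the Cole--Hopf transformation $w=u_x/u$ \cite{Cole,Hopf}, which maps the solutions of $u_t=u_{xx}$ to those of Burgers' equation $w_t=w_{xx}+2ww_x$. This leads to the following problem.

\begin{quote}
{\it (L\"uroth problem for linear equations)} Let $u$ be a generic solution of a system of linear partial differential equations over $\ff$. Find all differential fields $K$ with $\ff\subseteq K\subseteq\ff\langle u\rangle$, and classify them up to isomorphism.
\end{quote}

Two conditions on the system enter the answer. Let $d$ be its differential type. The system is {\it strongly connected}, in the sense of Cassidy and Singer \cite{CS}, if every nonzero linear quotient of its solution space again has type $d$. A single equation of positive order in one unknown is always strongly connected. A {\it Darboux integral} is a nonzero linear differential expression in the solutions of the homogeneous system that is annihilated by $m-d$ independent vector fields. It maps the solutions to arbitrary functions of $d$ variables, so in its presence the problem contains the L\"uroth problem for a differential indeterminate and $d$ derivations.

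In this paper, we solve the problem for all strongly connected systems without Darboux integrals. There is no restriction on the order, the coefficients, the number of unknowns or the number of derivations.

\begin{quote}
{\it (Main theorem)} Let $u$ be a generic solution of a strongly connected linear system without Darboux integrals, and let $K$ be a differential field between $\ff$ and $\ff\langle u\rangle$. Write generators of $K$ as rational functions $\Phi=(\Phi_1,\ldots,\Phi_s)$ of the least possible number of differential polynomials $v=(v_1,\ldots,v_r)$ of degree one in $u$. Let $G$ be the group of affine substitutions $v\mapsto av+b$ that preserve both $\Phi$ and the linear equations satisfied by $v$. Then
$$K=\ff\langle v\rangle^G .$$
\end{quote}

This is Theorem \ref{th-main}. It says that a nonlinear function of a generic solution determines its own arguments, by differential rational formulas, up to its affine symmetries. The field $\ff\langle v\rangle$ and the group $G$ depend only on $K$, and the result is a Galois correspondence for {\it all} intermediate fields (Theorem \ref{th-galois}). Among strongly connected systems, the condition on Darboux integrals is necessary (Theorem \ref{th-converse}). Affine spaces do have Darboux integrals, so the theorem complements that of Li and Wei and does not contain it.

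For a single equation the list of intermediate fields is often very short (Theorem \ref{th-scalar}). For example, for any linear evolution equation of order at least two in one space variable, every intermediate field other than $\ff$ is $\ff\langle z^k\rangle$ or $\ff\langle z_x/z\rangle$, with $z$ of degree one in $u$. In general, over a differentially closed field, the linear system satisfied by $v$ together with $G$ is a complete birational invariant of $K$ (Theorem \ref{th-birational}). A proper re-parametrization by a linear system exists exactly when $G$ is trivial, and this can be decided.

The closest earlier work is the following. Svinolupov and Sokolov \cite{SS} studied equations obtained by factoring evolution equations, including the heat equation, by symmetry groups. Our theorem is a converse to this construction, for rational substitutions that leave the independent variables unchanged. For ordinary linear equations, Kumbhakar and Srinivasan \cite{KS} described subfields of Picard--Vessiot extensions by means of the differential Galois group. In model theory, Moosa, Pillay and Scanlon \cite{MPS} reduced the study of regular types that are not locally modular to subgroups of the additive group, and S\"uer \cite{Suer} proved local modularity for linear quotients of the heat equation.

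Our proof owes two ideas to model theory. One is that in a modular group all relations come from cosets \cite{HP}. The other is that fields of definition can be controlled through tangent spaces \cite{PZ,MPS}. The role of modularity is played here by a theorem on tensor products of differential modules, which we deduce from Gabber's involutivity theorem \cite{Gabber}. The last step, from invariance under isomorphisms to membership in a field, is the one used in \cite{Kolchin1947,LiWei}.

Section 2 fixes the notation and collects preliminary results. Section 3 proves the theorem on tensor products, and Section 4 proves the main theorem and its converse. Section 5 treats a single equation and gives examples. Section 6 contains the birational classification and the re-parametrization algorithm.

\section{Preliminaries}

Our general reference is \cite{Kolchin1973}. Let $\ff$ be a field of characteristic 0 with commuting derivations $\Delta=\{\delta_1,\ldots,\delta_m\}$. The prefix ``$\Delta$-'' stands for ``differential''. As a universal extension we fix a saturated differentially closed field $\E\supset\ff$ of large cardinality, with field of constants $C$. The other $\Delta$-fields that we use are subfields of $\E$ of smaller cardinality.

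We need the following standard properties of $\E$ \cite{McGrail}. Isomorphisms between such subfields extend to $\E$, and the fixed field of the group $\Aut(\E/K)$ of $\Delta$-automorphisms is $K$. Definable sets are constructible in the Kolchin topology. Every definable set $Z$ has a {\it code}, that is, a finite tuple fixed by exactly those automorphisms that map $Z$ onto itself.

\subsection{Differential modules and characteristic varieties}

Let $D_K=K[\Delta]$ be the ring of linear differential operators over $K$. A {\it $\Delta$-module over $K$} is a left $D_K$-module. For an extension $L$ of $K$ we write $M_L=L\otimes_KM$. The tensor product $M_1\otimes_KM_2$ is a $\Delta$-module with $\delta(x\otimes y)=\delta x\otimes y+x\otimes\delta y$.

The graded ring of $D_K$ for the filtration by order is $K[\xi]=K[\xi_1,\ldots,\xi_m]$. We write $\sigma(P)$ for the principal symbol of an operator $P$. Commutators induce the Poisson bracket
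\begin{equation}\label{eq-poisson}
\{f,g\}=\sum_{i=1}^m\big(f_{\xi_i}\,g^{\delta_i}-f^{\delta_i}g_{\xi_i}\big),
\end{equation}
where $f_{\xi_i}=\partial f/\partial\xi_i$ and $f^{\delta_i}$ is obtained by applying $\delta_i$ to the coefficients of $f$.

Let $M$ be finitely generated, and give it a good filtration, that is, one for which $\operatorname{gr}M$ is finitely generated. The support of $\operatorname{gr}M$ is the {\it characteristic variety} $\Ch(M)$. Its dimension is denoted by $\dim M$, with $\dim 0=-1$. This is also the degree of growth of the filtration. If $\dim M\le d$ and $\mathfrak p\subset K[\xi]$ is a prime of dimension $d$, the length of $(\operatorname{gr}M)_{\mathfrak p}$ is the {\it multiplicity} of $M$ at $\mathfrak p$. These notions do not depend on the good filtration. In a short exact sequence, multiplicities add, and the characteristic variety of the middle term is the union of the other two. Dimension is unchanged by extension of $K$. See \cite{Bjork} for these facts.

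A nonzero finitely generated module is {\it $d$-pure} if all its nonzero submodules have dimension $d$. It is {\it $d$-critical} if it has dimension $d$ and its quotient by any nonzero submodule has smaller dimension. A critical module is pure, and its nonzero submodules are critical. Since $D_K$ is Noetherian, a finitely generated module of dimension $d$ has a largest submodule of dimension less than $d$. The quotient by this submodule is $d$-pure.

\begin{lemma}\label{lm-pure}
Let $M$ be $d$-pure over $K$. Then $M_L$ is $d$-pure for $K\subseteq L\subseteq\E$, and $M$ has a finite filtration with $d$-critical quotients.
\end{lemma}

\begin{proof}
The largest submodule $T\subset M_\E$ of dimension less than $d$ is stable under $\Aut(\E/K)$. Its reduced echelon basis with respect to a $K$-basis of $M$ therefore lies in $M$. So $T=(T\cap M)_\E$, and $T=0$ by purity. This proves the first assertion for $\E$, and hence for $L$.

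Choose $M'\subset M$ maximal with $\dim M/M'=d$. Then $M/M'$ is critical. The module $M'$ is zero or $d$-pure, and the sum of its multiplicities at primes of dimension $d$ is smaller than that of $M$. The second assertion follows by induction.
\end{proof}

\begin{theorem}[Gabber {\cite[Theorem I]{Gabber}}]\label{th-gabber}
Let $R$ be $D_K$, or a polynomial ring over $D_K$ in central variables of order $0$. Let $Q$ be a finitely generated $R$-module with a good filtration. Then the radical of the annihilator of $\operatorname{gr}Q$ is closed under the bracket (\ref{eq-poisson}).
\end{theorem}

Each minimal prime $\mathfrak q$ of this radical is then also closed under the bracket. Indeed, choose $h\notin\mathfrak q$ in all the other minimal primes. For $f,g\in\mathfrak q$ we have $\{hf,hg\}\equiv h^2\{f,g\}\pmod{\mathfrak q}$.

If $L/K$ is a finitely generated $\Delta$-field extension, the module of K\"ahler differentials $\Omega_{L/K}$ is a finitely generated $\Delta$-module with $\delta(\dd f)=\dd(\delta f)$. Its dimension is the {\it differential type} $\tau(L/K)$, the degree of the differential dimension polynomial of a tuple of generators \cite{Johnson}. Every intermediate $\Delta$-field $B$ is finitely generated over $K$ \cite[p.~112]{Kolchin1973}, and the sequence
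\begin{equation}\label{eq-kahler}
0\longrightarrow(\Omega_{B/K})_L\longrightarrow\Omega_{L/K}\longrightarrow\Omega_{L/B}\longrightarrow0
\end{equation}
is exact. Elements of $L$ are algebraically independent over $K$ if and only if their differentials are linearly independent.

\subsection{Linear differential varieties and Darboux integrals}

A {\it linear $\Delta$-variety} over $\ff$ is a nonempty set $V\subseteq\A^n=\E^n$ defined by $\Delta$-polynomials of degree at most one over $\ff$. The equations may be inhomogeneous. We write $V^0$ for the solution space of the associated homogeneous system. An {\it affine form} on $V$ is the restriction of a $\Delta$-polynomial of degree at most one. Let $M(V)$ be the $\Delta$-module of affine forms over $\ff$, taken modulo $\ff$. The class of a form $\ell$ is written $\bar\ell$. The points of $V^0$ are the $\Delta$-module homomorphisms $M(V)\to\E$, and every finitely generated $\Delta$-module is $M(V)$ for some homogeneous $V$.

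The ideal of $V$ is generated by polynomials of degree one. So its coordinate ring, over any $\Delta$-field $B\supseteq\ff$, is the polynomial ring in any family of affine forms whose classes are a basis of $M(V)$. For $w\in V$ and a $\Delta$-field $E\supseteq B\langle w\rangle$, it follows that
\begin{equation}\label{eq-generic}
w\text{ is generic over }B\iff\text{the map }M(V)_E\to\Omega_{E/B},\ \bar\ell\mapsto\dd\ell(w),\text{ is injective.}
\end{equation}

Let $u$ be generic over $\ff$ and $L=\ff\langle u\rangle$. Then $L$ is purely transcendental over $\ff$ as a field, and $\Omega_{L/\ff}=M(V)_L$. If $v$ is a finite tuple of affine forms in $u$, we call $\ff\langle v\rangle$ a {\it linear subfield}. The locus $W$ of $v$ over $\ff$ is a linear $\Delta$-variety, and $M(W)$ is the submodule of $M(V)$ generated by the classes $\bar v_k$. In this way linear subfields correspond bijectively to submodules.

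\begin{definition}
A {\it Darboux integral} of a $d$-pure module $M$ is a nonzero element of $M_\E$ that is annihilated by $m-d$ linearly independent elements of $\E\Delta=\sum_i\E\delta_i$. A linear $\Delta$-variety $V$ is {\it strongly connected of type $d$} if $M(V)$ is $d$-pure. It is {\it admissible} if, in addition, $M(V)$ has no Darboux integral.
\end{definition}

If $V$ is admissible of type $d$, so is every $W$ for which $M(W)$ is a nonzero submodule of $M(V)$. A product of admissible varieties of the same type is admissible, as one sees by projecting to the factors. Admissibility is preserved by extension of $\ff$.

\begin{lemma}\label{lm-darboux}
Let $M$ be $d$-pure, and let $e\in M_\E$ be a Darboux integral, annihilated by a subspace $\mathcal D\subseteq\E\Delta$ of dimension $m-d$.
\begin{enumerate}
\item[1)] After renumbering $\Delta$, the space $\mathcal D$ has a basis of commuting elements $X_j=\delta_j+\sum_{i\le d}a_{ji}\delta_i$, $j>d$. The derivatives of $e$ with respect to $\delta_1,\ldots,\delta_d$ are linearly independent.
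\item[2)] Every submodule $M'\subseteq M$ with $\dim M/M'<d$ has a Darboux integral.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $I\subset D_\E$ be the annihilator of $e$. The ideal $\operatorname{gr}I$ has dimension $d$ and contains the prime ideal of dimension $d$ generated by the symbols of $\mathcal D$. So the two ideals are equal, and $I\cap\E\Delta=\mathcal D$. Choose a basis $X_j$ of the stated shape. Then $[X_j,X_k]$ lies in $\mathcal D\cap\sum_{i\le d}\E\delta_i=0$. The last assertion follows from the description of $\operatorname{gr}I$.

2) Let $U_k$ be the span of the derivatives of $e$ of order at most $k$. It is stable under $\mathcal D$, because $XPe=[X,P]e$ for $X\in\mathcal D$. Since $\dim D_\E e=d$, the space $U=U_k\cap M'_\E$ is nonzero for large $k$. It is a finite-dimensional module over $R=\E[X_{d+1},\ldots,X_m]$, and so is its dual $U^*$. The ring $D_\E$ is a free right $R$-module. Hence $D_\E\otimes_RU^*$ is a nonzero finitely generated $\Delta$-module, and it has a nonzero homomorphism to $\E$. The restriction of this homomorphism to $U^*$ is a nonzero element of $U$ annihilated by all the $X_j$.
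\end{proof}

\begin{prop}\label{pr-single}
Let $P\in D_\ff$ have positive order. The variety $V$ defined by $Py=0$ is strongly connected of type $m-1$. It is admissible in each of the following cases:
\begin{enumerate}
\item[1)] $\sigma(P)$ has no linear factor over $\E$;
\item[2)] $P=\delta_m-Q$, where $Q\in\ff[\delta_1,\ldots,\delta_{m-1}]$ has order at least $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Every nonzero submodule of $\operatorname{gr}M(V)=\ff[\xi]/(\sigma(P))$ has support of dimension $m-1$. So $M(V)$ is $(m-1)$-pure. A Darboux integral generates a submodule whose characteristic variety is a hyperplane, and this proves 1).

In case 2), $M(V)_\E$ is free over $D'=\E[\delta_1,\ldots,\delta_{m-1}]$ with basis $\bar y$. Let $0\ne R\in D'$ and $0\ne X=\alpha\delta_m+Y$, where $Y\in\sum_{i<m}\E\delta_i$. Then $XR\bar y=(\alpha R^{\delta_m}+\alpha RQ+YR)\bar y$. The operator in parentheses has order $\ord R+\ord Q$ if $\alpha\neq0$, and it equals $YR\ne0$ otherwise. So $XR\bar y\ne0$.
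\end{proof}

\section{Tensor products of differential modules}

The product of two functions of the same $d$ variables is again a function of those variables. In this section we prove a converse: a bilinear expression in the solutions of two strongly connected systems of type $d$ can satisfy a linear system of type $d$ only if there is a Darboux integral. We start with an algebraic form of Jacobi's existence theorem for first order equations in involution.

\begin{lemma}\label{lm-jacobi}
Let $\mathfrak p\subset K[\xi]$ be a prime ideal of dimension $d$ that is closed under the Poisson bracket. Then there is $p\in\E^m$ whose vanishing ideal in $K[\xi]$ is $\mathfrak p$ and which satisfies $\delta_ip_j=\delta_jp_i$ for all $i,j$. The derivations
$$X_f=\sum_if_{\xi_i}(p)\,\delta_i,\qquad f\in\mathfrak p,$$
span a subspace of $\E\Delta$ of dimension $m-d$, and
\begin{equation}\label{eq-hamilton}
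X_f\big(g(p)\big)=\{f,g\}(p)\qquad\text{for all }f\in\mathfrak p,\ g\in\E[\xi].
\end{equation}
\end{lemma}

\begin{proof}
Let $K(p)$ be the fraction field of $K[\xi]/\mathfrak p$. Renumber so that $p_1,\ldots,p_d$ is a transcendence basis. Let $\Delta_0=\{\delta_1,\ldots,\delta_d\}$, and let $K_0$ be the $\Delta_0$-field generated over $K$ by a $\Delta_0$-indeterminate $S$. Identify $p_i$ with $\delta_iS$ for $i\le d$, and form a compositum $K_1=K_0(p)$. It is finite over $K_0$, so $\Delta_0$ extends to it. For $j>d$, extend $\delta_j$ from $K$ to $K_1$ by setting $\delta_j(\theta S)=\theta p_j$ for every monomial $\theta$ in $\Delta_0$. These derivations commute with $\Delta_0$. Hence $\omega_{ij}=\delta_jp_i-\delta_ip_j$ vanishes if $i\le d$ or $j\le d$.

For $f\in\mathfrak p$, differentiating $f(p)=0$ gives
\begin{equation}\label{eq-diff}
f^{\delta_j}(p)=-\sum_if_{\xi_i}(p)\,\delta_jp_i .
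\end{equation}
So for $f,g\in\mathfrak p$ we get $0=\{f,g\}(p)=\sum_{i,j>d}f_{\xi_i}(p)g_{\xi_j}(p)\,\omega_{ij}$. The vectors $(f_{\xi_i}(p))_{i>d}$ span $K(p)^{m-d}$, because $K(p)$ is separably algebraic over $K(p_1,\ldots,p_d)$. Thus all the $\omega_{ij}$ vanish. Each $[\delta_i,\delta_j]$ now kills $K$ and $S$ and commutes with $\Delta_0$, so it is zero. Therefore $K_1$ is a $\Delta$-field, and we embed it in $\E$ over $K$.

The span of the $X_f$ has dimension $m-d$ by the Jacobian criterion. Formula (\ref{eq-hamilton}) follows from the chain rule, (\ref{eq-diff}) and $\omega_{ij}=0$.
\end{proof}

\begin{theorem}\label{th-tensor}
Let $M_1$ be a $d$-pure $\Delta$-module and $M_2$ a finitely generated $\Delta$-module over the same $\Delta$-field. Suppose that $M_1\otimes M_2$ has a nonzero finitely generated submodule $N$ with $\dim N\le d$. Then $\dim N=d$, and some nonzero element of $(M_2)_\E$ is annihilated by $m-d$ linearly independent elements of $\E\Delta$.
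\end{theorem}

\begin{proof}
{\it Step 1. Reduction to critical modules.} Extend scalars to $\E$, and write $M_2=M(V_2)$ with $V_2$ homogeneous. Each $b\in V_2$ gives a homomorphism
$$\varphi_b:M_1\otimes M_2\to M_1,\qquad x\otimes y\mapsto y(b)\,x,$$
which is additive in $b$. A nonzero tensor is not killed by $\varphi_b$ if $b$ is generic over a field of definition of the tensor. So every nonzero submodule of $N$ has a nonzero image in $M_1$, and $N$ is $d$-pure.

Take a filtration of $M_1$ with critical quotients. For one of these quotients $M_1'$, the module $N$ has a nonzero image in $M_1'\otimes M_2$. This image is again $d$-pure, so it contains a $d$-critical submodule. We may therefore assume that $M_1$ and $N$ are both $d$-critical over $\E$.

Let $K$ be a $\Delta$-field over which $M_1$, $M_2$ and $N$ are defined. Let $\mathfrak p\subset K[\xi]$ be the prime of a $d$-dimensional component of $\Ch(M_1)$. By Theorem \ref{th-gabber}, we can choose $p$ as in Lemma \ref{lm-jacobi}. Put $K_1=K\langle p\rangle$, let $(a,b)$ be a generic point of $V_2\times V_2$ over $K_1$, and put $K'=K\langle a,b\rangle$. As a field, $K'$ is generated over $K$ by elements that are algebraically independent over $K_1$. Hence $\mathfrak p'=\mathfrak pK'[\xi]$ is prime, its residue field is $K'(p)$, and
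\begin{equation}\label{eq-disjoint}
K'(p)\cap K_1=K(p).
\end{equation}

From now on we regard $M_1$ and $N$ as modules over $K'$. The map $\varphi_a:N\to M_1$ is nonzero. By criticality, it is injective and its cokernel has dimension less than $d$. So $N$ and $M_1$ have the same multiplicity $\mu>0$ at $\mathfrak p'$.

\smallskip
{\it Step 2. The characteristic polynomial of a pencil.} Let $s,t$ be central variables of order $0$, and let $Q$ be the cokernel of
$$s\varphi_a+t\varphi_b:\ N[s,t]\longrightarrow M_1[s,t].$$
This map is injective, as one sees from the leading coefficient in $s$. The module $Q$ is graded by the degree in $s,t$, and its part of degree $k$ lies in an exact sequence
$$0\to N^{k}\to M_1^{k+1}\to Q_k\to0 .$$
Thus every $Q_k$ has multiplicity $\mu$ at $\mathfrak p'$.

Fix a good filtration of $M_1$ defined over $K$. It induces good filtrations of $Q$ and of each $Q_k$. The fibre $\operatorname{gr}Q\otimes_{K'[\xi]}K'(p)$ is a finitely generated graded $K'(p)[s,t]$-module. By Nakayama's lemma, each of its graded parts has dimension between $1$ and $\mu$. Its support is therefore a cone of dimension one. So it is defined by a squarefree homogeneous polynomial $\chi\in K'(p)[s,t]$ of positive degree. We normalize one coefficient of $\chi$ to be $1$.

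\smallskip
{\it Step 3. Some coefficient of $\chi$ is not in $K(p)$.} Let $\gamma\in\GL_2(\mathbb Q)$. The pair $(a,b)\gamma$ is also generic over $K$, so $(a,b)\mapsto(a,b)\gamma$ defines a $\Delta$-automorphism of $K'/K$. It induces an automorphism of the field $K'(p)$ over $K(p)$. Its effect on the pencil $s\varphi_a+t\varphi_b$ is that of the linear substitution of $(s,t)$ given by $\gamma$. Hence it transforms $\chi$ into a scalar multiple of $\chi\circ\gamma$.

If $\chi$ had coefficients in $K(p)$, its zeros would form a nonempty finite subset of the projective line that is invariant under $\GL_2(\mathbb Q)$. There is no such subset: the only finite orbit of $z\mapsto z+1$ is $\{\infty\}$, and $z\mapsto1/z$ moves $\infty$. So $\chi$ has a coefficient $c\notin K(p)$.

\smallskip
{\it Step 4. We have $X_fc=0$ for all $f\in\mathfrak p$.} Let $\pi$ be an irreducible factor of $\chi$, and put
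$$\mathfrak q=\{g\in K'[\xi,s,t]\ :\ \pi\text{ divides }g(p,s,t)\}.$$
This prime belongs to the support of $\operatorname{gr}Q$. That support lies over $\Ch(M_1)$, the prime $\mathfrak p'$ is minimal in $\Ch(M_1)$, and $\mathfrak q$ is minimal in the fibre over $\mathfrak p'$. So $\mathfrak q$ is a minimal prime of the support. By Theorem \ref{th-gabber}, it is closed under the bracket.

By (\ref{eq-hamilton}), $X_f$ preserves $K'(p)$. Let it act on $K'(p)[s,t]$ through the coefficients. Since $f\in\mathfrak q$, formula (\ref{eq-hamilton}) shows that $X_f$ preserves the ideal $(\pi)$. This holds for every $\pi$, so $\chi$ divides $X_f\chi$. One coefficient of $\chi$ is $1$, and therefore $X_f\chi=0$.

\smallskip
{\it Step 5. Conclusion.} Let $E=K_1\langle a,b\rangle$. By (\ref{eq-disjoint}), $c\in E\setminus K_1$. Since $E$ is purely transcendental over $K_1$, the differential $\dd c$ is a nonzero element of $\Omega_{E/K_1}=(M_2\oplus M_2)_E$. The coefficients of $X_f$ lie in $K_1$, so $X_f\,\dd c=\dd(X_fc)=0$. A nonzero component of $\dd c$ is the required element.
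\end{proof}

We shall use the theorem in the following form. It limits the way in which a submodule with pure quotient can depend on parameters.

\begin{lemma}\label{lm-gauss}
Let $E/\ff$ be a finitely generated $\Delta$-field extension, and let $T\subset\Omega_{E/\ff}$ be a submodule such that $\Omega_{E/\ff}/T$ is $d$-pure and has no Darboux integral. Let $M$ be a finitely generated $\Delta$-module over $\ff$ with $\dim M\le d$, and let $N\subset M_E$ be a submodule such that $P=M_E/N$ is $d$-pure. Choose an $\ff$-basis $(e_i)_{i\in I}\cup(e_j)_{j\in J}$ of $M$ such that $(e_j)_{j\in J}$ gives a basis of $P$, and define $c_{ij}\in E$ by
$$e_i-\sum_{j\in J}c_{ij}e_j\in N\qquad(i\in I).$$
Then $\dd c_{ij}\in T$ for all $i,j$.
\end{lemma}

\begin{proof}
The map $\nabla=\dd\otimes1:E\otimes_\ff M\to\Omega_{E/\ff}\otimes_\ff M=\Omega_{E/\ff}\otimes_EM_E$ commutes with $\Delta$. It satisfies $\nabla(\lambda x)=\dd\lambda\otimes x+\lambda\nabla x$. For $x\in N$, the first term vanishes in $\Omega_{E/\ff}\otimes_EP$. So $\nabla$ induces a homomorphism of $\Delta$-modules over $E$,
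$$N\longrightarrow(\Omega_{E/\ff}/T)\otimes_EP .$$
Its image is finitely generated and has dimension at most $d$. By Theorem \ref{th-tensor}, with $M_1=P$ and $M_2=\Omega_{E/\ff}/T$, the image is zero. The element $e_i-\sum_jc_{ij}e_j$ maps to $-\sum_j\dd c_{ij}\otimes e_j$, and the lemma follows.
\end{proof}

\section{L\"uroth's theorem for linear differential varieties}

We first remove from a tuple of rational functions the variables on which it does not depend.

\begin{definition}
Let $W\subseteq\A^r$ be a linear $\Delta$-variety over $\ff$, and let $\Phi\in\ff(x_1,\ldots,x_r)^s$ be a tuple of ordinary rational functions. The pair $(W,\Phi)$ is {\it reduced} if
\begin{enumerate}
\item[1)] the classes of the $r$ coordinates are linearly independent in $M(W)$, and
\item[2)] the vectors $\partial\Phi/\partial x_1,\ldots,\partial\Phi/\partial x_r$ are linearly independent over $\ff$.
\end{enumerate}
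The {\it group} of the pair is
$$G(W,\Phi)=\{g\in\Aff_r(\E)\ :\ gW=W,\ \Phi\circ g=\Phi\},$$
where $\Aff_r(\E)$ is the group of maps $x\mapsto ax+b$ with $a\in\GL_r(\E)$ and $b\in\E^r$.
\end{definition}

The vectors in 2) remain independent over $\E$. The group $G(W,\Phi)$ is a $\Delta$-closed subgroup of $\Aff_r(\E)$ defined over $\ff$. It contains no translation other than the identity, because in characteristic $0$ the identity $\Phi(x+b)=\Phi(x)$ implies $\sum_kb_k\,\partial\Phi/\partial x_k=0$.

\begin{lemma}\label{lm-reduced}
Let $u$ be a generic point of a linear $\Delta$-variety $V$, and let $y$ be a finite tuple in $L=\ff\langle u\rangle$. Then $y=\Phi(v)$ for a tuple $v$ of affine forms in $u$, with locus $W$, such that $(W,\Phi)$ is reduced. For any such expression, a subspace $N_0\subseteq M(V)$ with all $\dd y_l\in(N_0)_L$ contains all the $\bar v_k$. In particular, $\ff\langle v\rangle$ is the smallest linear subfield containing $y$.
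\end{lemma}

\begin{proof}
Write $y=\Phi(v)$ with the least possible number $r$ of affine forms. If condition 1) or 2) failed, an affine change of variables would lower $r$.

We have $\dd y=\sum_k(\partial\Phi/\partial x_k)(v)\otimes\bar v_k$. Let $\lambda$ be an $\ff$-linear functional on $M(V)$ that vanishes on $N_0$. Then $\sum_k\lambda(\bar v_k)(\partial\Phi/\partial x_k)(v)=0$. The $v_k$ are algebraically independent by 1), so 2) gives $\lambda(\bar v_k)=0$ for all $k$.
\end{proof}

\begin{lemma}\label{lm-type}
Let $(W,\Phi)$ be reduced, with $W$ admissible of type $d$. Let $v$ be a generic point of $W$, and put $L=\ff\langle v\rangle$ and $K=\ff\langle\Phi(v)\rangle$. Then $\tau(L/K)<d$ and $\tau(K/\ff)=d$.
\end{lemma}

\begin{proof}
Put $M=M(W)$, and suppose that $\tau(L/K)=d$. Then $\Omega_{L/K}$ has a $d$-pure quotient $M_L/N$, and $N$ contains $\dd K$. Apply Lemma \ref{lm-gauss} with $E=L$ and $T=0$. It gives $\dd c_{ij}=0$, so $c_{ij}\in\ff$. Hence $N=(N_0)_L$ for a submodule $N_0\subset M$. By Lemma \ref{lm-reduced}, $N_0$ contains the generators $\bar v_k$ of $M$, a contradiction. The second assertion now follows from (\ref{eq-kahler}).
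\end{proof}

The next result is the core of the paper. No independence between the two generic points is assumed.

\begin{theorem}\label{th-rigid}
Let $(W,\Phi)$ and $(W',\Phi')$ be reduced pairs over $\ff$, with $W\subseteq\A^r$ and $W'\subseteq\A^{r'}$ admissible. Suppose that $\Phi(v)=\Phi'(v')$, where $v\in W$ and $v'\in W'$ are each generic over $\ff$. Then $r=r'$, and there is $g\in\Aff_r(\E)$ such that
$$v'=gv,\qquad gW=W',\qquad\Phi'\circ g=\Phi,$$
and $v$ is generic over $\ff\langle g\rangle$.
\end{theorem}

\begin{proof}
Put $K=\ff\langle\Phi(v)\rangle$, $w=(v,v')$ and $E=\ff\langle w\rangle$. By Lemma \ref{lm-type}, $W$ and $W'$ have the same type $d=\tau(K/\ff)$. The module $\Omega_{E/\ff\langle v\rangle}$ is a quotient of $(\Omega_{\ff\langle v'\rangle/K})_E$, so it has dimension less than $d$. By (\ref{eq-kahler}), $M(W)_E$ is thus a submodule of $\Omega_{E/\ff}$ with quotient of dimension less than $d$. The same holds for $M(W')_E$.

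Let $T$ be the largest submodule of $\Omega_{E/\ff}$ of dimension less than $d$, and put $P=\Omega_{E/\ff}/T$. By purity, the maps
\begin{equation}\label{eq-inj}
M(W)_E\to P,\qquad M(W')_E\to P
\end{equation}
are injective. Their cokernels have dimension less than $d$. By Lemma \ref{lm-darboux}, the $d$-pure module $P$ has no Darboux integral.

Consider the $\Delta$-field
$$B=\{f\in E\ :\ \dd f\in T\}\supseteq\ff .$$
The module $P$ is a quotient of $\Omega_{E/B}$. By (\ref{eq-generic}) and (\ref{eq-inj}), each of $v$ and $v'$ is generic over $B$. We claim that their coordinates are affine functions, over $B$, of a common set of algebraically independent elements.

Put $M=M(W\times W')=M(W)\oplus M(W')$. The map $M_E\to P$ that sends $\bar\ell$ to the class of $\dd\ell(w)$ is surjective. Let $N$ be its kernel. Choose $e_i$, $e_j$ and $c_{ij}$ as in Lemma \ref{lm-gauss}, which gives $c_{ij}\in B$. For $k\in I\cup J$, choose an affine form with class $e_k$, and let $y_k$ be its value at $w$. For $i\in I$,
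$$\dd\Big(y_i-\sum_jc_{ij}y_j\Big)=\Big(\dd y_i-\sum_jc_{ij}\,\dd y_j\Big)-\sum_jy_j\,\dd c_{ij}\in T .$$
So $y_i-\sum_jc_{ij}y_j\in B$. The $y_j$, $j\in J$, are algebraically independent over $B$, because their differentials give a basis of $P$. This proves the claim. Thus there is a finite column $y$ of algebraically independent elements over $B$ such that
$$v=\alpha y+\beta,\qquad v'=\alpha'y+\beta',$$
with matrices $\alpha,\alpha'$ and columns $\beta,\beta'$ over $B$.

Since $v$ is generic over $B$, its coordinates are algebraically independent over $B$. So $\alpha$ has rank $r$, and likewise $\alpha'$ has rank $r'$. Let $h$ be a column over $B$. The derivative of $\Phi(\alpha y+\beta)$ with respect to $y$ in the direction $h$ is $\sum_k(\alpha h)_k(\partial\Phi/\partial x_k)(v)$. As the pair is reduced, this vanishes if and only if $\alpha h=0$. The same applies to $\Phi'$, and $\Phi(\alpha y+\beta)=\Phi'(\alpha'y+\beta')$. Hence $\ker\alpha=\ker\alpha'$. It follows that $r=r'$ and $v'=gv$ for some $g\in\Aff_r(B)$.

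Finally, $v$ and $v'$ are generic over $B$, so $gW=W'$ and $\Phi'\circ g=\Phi$.
\end{proof}

Let $v$ be a generic point of $W$. We regard the elements of $\ff\langle v\rangle$ as $\Delta$-rational functions on $W$. For a group $G$ of automorphisms of $W$, let $\ff\langle v\rangle^G$ be the $\Delta$-field of those $f\in\ff\langle v\rangle$ with $f\circ g=f$ for all $g\in G$.

\begin{theorem}\label{th-main}
Let $V$ be an admissible linear $\Delta$-variety over $\ff$ with generic point $u$, and let $K$ be a $\Delta$-field with $\ff\subseteq K\subseteq\ff\langle u\rangle$. Then $K=\ff\langle\Phi(v)\rangle$ for a tuple $v$ of affine forms in $u$, with locus $W$, such that $(W,\Phi)$ is reduced. For every such expression,
$$K=\ff\langle v\rangle^{G(W,\Phi)} .$$
\end{theorem}

\begin{proof}
The field $K$ is finitely generated, so the first assertion follows from Lemma \ref{lm-reduced}. If $K=\ff$, the tuple $v$ is empty and there is nothing more to prove. Otherwise $W$ is admissible.

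The elements of $K$ are invariant by the definition of the group. Conversely, let $f(v)$ be invariant, and let $\phi\in\Aut(\E/K)$. Then $\phi(v)$ is a generic point of $W$, and $\Phi(\phi(v))=\Phi(v)$. By Theorem \ref{th-rigid}, $\phi(v)=gv$ for some $g\in G(W,\Phi)$ such that $v$ is generic over $\ff\langle g\rangle$. Therefore $\phi(f(v))=f(gv)=f(v)$. As $\phi$ is arbitrary, $f(v)\in K$.
\end{proof}

We now show that this description is unique and determine which groups occur. An {\it affine isomorphism} of linear $\Delta$-varieties is a bijection that is given, together with its inverse, by affine forms over $\E$.

A {\it L\"uroth pair} $(v,G)$ for $\ff\langle u\rangle$ consists of two things. The first is a tuple $v$ of affine forms in $u$ with linearly independent classes; let $W\subseteq\A^r$ be its locus. The second is a $\Delta$-closed subgroup $G\subseteq\Aff_r(\E)$, defined over $\ff$, that preserves $W$ and contains no translation other than the identity. If $\ff\langle v\rangle=\ff\langle v'\rangle$, then $v\mapsto v'$ defines an affine isomorphism of the two loci. We identify $(v,G)$ with $(v',G')$ when this isomorphism conjugates $G$ onto $G'$.

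\begin{lemma}\label{lm-closed}
Let $V$ be admissible of type $d$, let $(v,G)$ be a L\"uroth pair, and let $W$ be the locus of $v$. Then every affine automorphism of $W$ that preserves all elements of $K=\ff\langle v\rangle^G$ belongs to $G$.
\end{lemma}

\begin{proof}
We may assume that $v$ is not empty. The $r\times r$ matrices $a$ with $aW^0\subseteq W^0$ form a homogeneous linear $\Delta$-variety $A$ over $\ff$. We first show that $d'=\dim M(A)$ is less than $d$. The bilinear map $A\times W^0\to W^0$ induces a homomorphism
$$M(W)\to M(A)\otimes M(W),\qquad\bar v_k\mapsto\sum_l\bar a_{kl}\otimes\bar v_l .$$
Suppose that $d'\ge d$, and let $M_1$ be a $d'$-pure quotient of $M(A)$. The $\bar a_{kl}$ generate $M(A)$ and the $\bar v_l$ are independent, so the image of $M(W)$ in $M_1\otimes M(W)$ is nonzero. By Theorem \ref{th-tensor}, $d'=d$ and $M(W)$ has a Darboux integral. This is a contradiction.

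Next we claim:
\begin{quote}
$(\star)$ If $g\in G$ and $w\in W$ is generic over a $\Delta$-field $B\supseteq\ff$, then $w$ is generic over $B\langle g\rangle$.
\end{quote}
Indeed, $g$ is the only element of $G$ with its linear part $a\in A$. So it is fixed by $\Aut(\E/B\langle a\rangle)$, and $B\langle g\rangle=B\langle a\rangle$. Hence $\tau(B\langle g\rangle/B)\le d'<d$. Put $E=B\langle g,w\rangle$. By (\ref{eq-kahler}) and (\ref{eq-generic}), the kernel of $M(W)_E\to\Omega_{E/B\langle g\rangle}$ embeds in $(\Omega_{B\langle g\rangle/B})_E$. It is zero by purity, which proves $(\star)$.

In particular, $G$ permutes the points of $W$ that are generic over $\ff$. The orbit $Gv$ is definable over $\ff\langle v\rangle$, so it has a code $\psi(v)$ with coordinates in $\ff\langle v\rangle$. Applying $\Aut(\E/\ff)$, we see that two generic points $w,w'$ satisfy $\psi(w)=\psi(w')$ if and only if $Gw=Gw'$. Thus the coordinates of $\psi(v)$ lie in $K$.

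Now let $h$ be an affine automorphism that preserves all elements of $K$. Choose a $\Delta$-field $B\supseteq\ff$ over which $h$ is defined, and a point $w$ generic over $B$. Then $hw$ is generic and $\psi(hw)=\psi(w)$. So $hw=gw$ for some $g\in G$. By $(\star)$, $w$ is generic over $B\langle g\rangle$, and therefore $h=g$ on $W$.
\end{proof}

\begin{theorem}\label{th-galois}
Let $V$ be admissible, with generic point $u$. Then $(v,G)\mapsto\ff\langle v\rangle^G$ is a bijection from the set of L\"uroth pairs onto the set of all $\Delta$-fields between $\ff$ and $\ff\langle u\rangle$. The inverse assigns to $K$ the smallest linear subfield containing $K$, together with the group of all affine automorphisms of its locus that preserve every element of $K$.
\end{theorem}

\begin{proof}
The map is surjective by Theorem \ref{th-main}. Let $K=\ff\langle v\rangle^G$, and let $N_0\subseteq M(W)$ be the module of the smallest linear subfield containing $K$. Suppose that $N_0\ne M(W)$. Then there is a nonzero homomorphism $M(W)/N_0\to\E$. It is a nonzero point of $W^0$, and the translation by this point preserves every element of $K$. By Lemma \ref{lm-closed}, this translation lies in $G$, which is excluded. So $\ff\langle v\rangle$ is the smallest linear subfield containing $K$. Lemma \ref{lm-closed} then identifies $G$.
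\end{proof}

The condition on Darboux integrals cannot be weakened.

\begin{theorem}\label{th-converse}
For a strongly connected linear $\Delta$-variety $V$ over $\ff$, the following are equivalent.
\begin{enumerate}
\item[1)] $M(V)$ has no Darboux integral.
\item[2)] For every $\Delta$-field $\ff'\supseteq\ff$ and every $u\in V$ generic over $\ff'$, each $\Delta$-field between $\ff'$ and $\ff'\langle u\rangle$ has the form $\ff'\langle v\rangle^G$, where $\ff'\langle v\rangle$ is a linear subfield and $G$ is a group of affine automorphisms of the locus of $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th-main}, 1) implies 2). Suppose that $e$ is a Darboux integral, and take $X_j$ as in Lemma \ref{lm-darboux}. Choose a point of $V$, and let $\ell$ be the affine form with class $e$ that vanishes at this point. Each $X_j\ell$ has class zero and vanishes at the same point, so $X_j\ell=0$. Let $\ff'$ contain the coefficients of $\ell$ and of the $X_j$. Put $z=\ell(u)$ and $K=\ff'\langle z^3+z\rangle$.

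Let $\Delta_0=\{\delta_1,\ldots,\delta_d\}$. By Lemma \ref{lm-darboux}, $z$ is a $\Delta_0$-indeterminate over $\ff'$. The $X_j$ annihilate $z^3+z$, so this element generates $K$ over $\ff'$ as a $\Delta_0$-field. Any other root $z_1$ of $x^3+x=z^3+z$ is also a $\Delta_0$-indeterminate. The $\Delta_0$-isomorphism $z\mapsto z_1$ fixes $K$ and moves $z$. Hence $z\notin K$.

Suppose that $K=\ff'\langle v\rangle^G$, and let $W$ be the locus of $v$. Since $\dd(z^3+z)$ is a nonzero multiple of $e$, we have $e\in M(W)$. So $z$ is an affine form on $W$. For $g\in G$, the affine form $z'=z\circ g$ satisfies $z'^3+z'=z^3+z$ in the coordinate ring of $W$ over $\E$, which is a polynomial ring. If $z'\ne z$, then $(z'-\omega z)(z'-\omega^2z)=-1$, where $\omega$ is a primitive cube root of unity. Both factors are then scalars, and so is $z$, which is false. Thus $z$ is $G$-invariant, contradicting $z\notin K$.
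\end{proof}

\section{The intermediate fields of a single equation}

For the classical scalar equations, the group in a L\"uroth pair consists of homotheties. Call a form in $\xi_1,\ldots,\xi_k$ {\it nondegenerate} if its $k$ partial derivatives are linearly independent.

\begin{theorem}\label{th-scalar}
Let $u$ be a generic solution of $Py=0$, where $P\in D_\ff$ satisfies one of the following conditions:
\begin{enumerate}
\item[a)] $\sigma(P)$ is absolutely irreducible, of degree at least $2$, and nondegenerate in $\xi_1,\ldots,\xi_m$;
\item[b)] $P=\delta_m-Q$, where $Q\in\ff[\delta_1,\ldots,\delta_{m-1}]$ has order at least $2$ and $\sigma(Q)$ is nondegenerate in $\xi_1,\ldots,\xi_{m-1}$.
\end{enumerate}
Let $\ff\subsetneq K\subseteq\ff\langle u\rangle$. Then $K$ has a L\"uroth pair $(v,G)$ in which the locus of $v$ is homogeneous and $G$ is the group of multiplications by $k$-th roots of unity, for some $k\ge1$, or by all elements of $C^*$. Accordingly,
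$$K=\ff\Big\langle v_1^k,\frac{v_2}{v_1},\ldots,\frac{v_r}{v_1}\Big\rangle\qquad\text{or}\qquad K=\ff\Big\langle\frac{\delta_1v_1}{v_1},\ldots,\frac{\delta_mv_1}{v_1},\frac{v_2}{v_1},\ldots,\frac{v_r}{v_1}\Big\rangle .$$
\end{theorem}

\begin{proof}
The equation is admissible by Proposition \ref{pr-single}. We first note that $M=D_\E/D_\E P$ is critical. In case a), this holds because $\operatorname{gr}M$ is a domain. In case b), $M$ is free of rank one over $D'=\E[\delta_1,\ldots,\delta_{m-1}]$. A proper quotient of $M$ is a quotient of $D'/D'R$ for some $R\neq0$. The derivatives of $\bar y$ of order at most $t$ are given by operators in $D'$ of order at most $t\ord Q$. So in the quotient they span a space of dimension $O(t^{m-2})$.

Let $(v,G)$ be the L\"uroth pair of $K$, let $W$ be the locus of $v$, and let $a$ be the linear part of an element of $G$. It induces an endomorphism $a^*$ of $M(W)_\E\subseteq M$ that preserves the span of the $\bar v_k$. Choose an eigenvector $e$ in this span, say $a^*e=\lambda e$. We claim that $\lambda\in C$.

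Let $I$ be the annihilator of $e$. For $R\in I$ we have $R\lambda e=a^*(Re)=0$, so $[R,\lambda]\in I$. Thus $\operatorname{gr}I$ is stable under $\partial=\sum_i(\delta_i\lambda)\,\partial/\partial\xi_i$. Each component of $\Ch(D_\E e)$ is therefore invariant under translations in the direction $(\delta_1\lambda,\ldots,\delta_m\lambda)$. Since $M$ is critical, $\Ch(D_\E e)$ is the whole hypersurface $\sigma(P)=0$. It follows that $\partial\sigma(P)=0$.

In case a), this proves the claim. In case b), it gives $\delta_i\lambda=0$ for $i<m$. As $D'$ is an Ore domain and $M$ has rank one over it, $I$ contains an operator $R_1\delta_m+R_0$ with $R_0,R_1\in D'$ and $R_1\ne0$. Its commutator with $\lambda$ is the product of $R_1$ with the scalar $\delta_m\lambda$, and it lies in $I\cap D'=0$. So $\delta_m\lambda=0$, and the claim holds.

Now $a^*-\lambda$ is an endomorphism of the critical module $M(W)_\E$ with nonzero kernel, so it is zero. Thus $a=\lambda$. Since $G$ has no nontrivial translation, it embeds in $C^*$ and is commutative.

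Suppose that $G$ contains an element $g\ne1$, with linear part $\lambda$. Its unique fixed point is $c=(gw-\lambda w)/(1-\lambda)$ for any $w\in W$, so $c\in W$. By commutativity, $c$ is the unique fixed point of $G$, and hence $c\in\ff^r$. If $G=1$, let $c\in W$ be the value of $v$ at the zero solution. In both cases we replace $v$ by $v-c$. Then $W$ is homogeneous and $G$ is a $\Delta$-closed subgroup of $C^*$. So $G$ is finite cyclic or equal to $C^*$.

Let $K_0$ be the second field displayed in the statement. Its elements are invariant under $C^*$, and $\ff\langle v\rangle=K_0(v_1)$ with $v_1$ transcendental over $K_0$. So the field of invariants of $G$ is $K_0(v_1^k)$ or $K_0$. The field $K_0(v_1^k)$ is the first field displayed.
\end{proof}

In one space variable, every intermediate field has a single generator, as in L\"uroth's theorem, and the generator has one of two shapes.

\begin{cor}\label{cor-evolution}
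Let $\Delta=\{\partial_x,\partial_t\}$, and let $u$ be a generic solution of $u_t=Qu$, where $Q\in\ff[\partial_x]$ has order at least $2$. Then every $\Delta$-field $K$ with $\ff\subsetneq K\subseteq\ff\langle u\rangle$ is
$$\ff\langle z^k\rangle\qquad\text{or}\qquad\ff\langle z_x/z\rangle,$$
where $k\geq1$ and $z=Ru+c$ with $0\ne R\in\ff[\partial_x]$ and $c\in\ff$.
\end{cor}

\begin{proof}
Take $(v,G)$ as in Theorem \ref{th-scalar}, and let $W$ be the locus of $v$. As an $\ff[\partial_x]$-module, $M(W)$ is a left ideal of $\ff[\partial_x]$, so it is cyclic. Let $z$ be the homogeneous linear form on $W$ whose class is a generator. Then $z_t$ and all the $v_k$ lie in $\ff[\partial_x]z$. Hence $\ff\langle v\rangle=\ff\langle z_x/z\rangle(z)$, and $G$ acts by multiplying $z$.
\end{proof}

\begin{example}\label{ex-heat}
Let $u_t=u_{xx}$. For $y=u+u_x^2$ we have $v=(u,u_x)$ and $\Phi=x_1+x_2^2$. No homothety other than the identity preserves $\Phi$, so $\ff\langle u+u_x^2\rangle=\ff\langle u\rangle$.

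For $q=(u_x/u)_x$ we have $v=(u,u_x,u_{xx})$ and $G=C^*$. So $w=u_x/u$ must belong to $\ff\langle q\rangle$. This can be checked directly: differentiating Burgers' equation gives $w=(q_t-q_{xx}-2q^2)/(2q_x)$.
\end{example}

\begin{example}
Let $u$ be a generic solution of Laplace's equation in $m\ge3$ variables. For $y=\sum_i(\delta_iu)^2$ we have $v=(\delta_1u,\ldots,\delta_mu)$ and $G=\{\pm1\}$. So every product $\delta_iu\,\delta_ju$ is a rational function of $|\nabla u|^2$ and finitely many of its derivatives.
\end{example}

\begin{example}
Let $m\ge2$, let $\ff$ contain $i=\sqrt{-1}$ and a potential $q$, and put $H=\delta_1^2+\cdots+\delta_{m-1}^2-q$. The Schr\"odinger equation and its conjugate,
$$\delta_m\psi=iH\psi,\qquad\delta_m\varphi=-iH\varphi,$$
define an admissible variety. Take $v=(\psi,\varphi)$ and $\Phi=x_1x_2$. The affine symmetries of $\Phi$ are $(\lambda x_1,\lambda^{-1}x_2)$ and $(\lambda x_2,\lambda^{-1}x_1)$. The first preserves the equations exactly when $\lambda\in C^*$. The second never does, because $(\delta_m-iH)(\lambda\varphi)$ equals $-2i\lambda H\varphi$ up to terms of lower order. So $G=C^*$.

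Thus, for a generic solution in any space dimension, each $\delta_j\psi/\psi$ is a rational function over $\ff$ of the density $\psi\varphi$ and finitely many of its derivatives. This is a local and generic form of phase retrieval. For uniqueness theorems in an analytic setting, see \cite{PRT}.
\end{example}

\begin{example}
The group can be noncommutative or of infinite dimension. Let $u_1,\ldots,u_n$ be independent generic solutions of $u_t=u_{xx}$. Multiplication by an element of $\E$ preserves this equation only if the element is constant. So $u_1^2+\cdots+u_n^2$ has group $\mathrm O_n(C)$, and it generates the whole field of orthogonal differential invariants.

If the same equation is considered with a third derivation $\partial_y$, it is still admissible. The group of $u_x/u$ is then $\{\lambda\in\E^*:\lambda_x=\lambda_t=0\}$, which has differential type $1$.
\end{example}

\section{Applications to birational classification and proper re-parametrization}

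Let $V$ be a linear $\Delta$-variety with generic point $u$, and let $\mathcal P(u)\in\ff\langle u\rangle^s$ have at least one coordinate outside $\ff$. The locus $X\subseteq\A^s$ of $\mathcal P(u)$ over $\ff$ is the $\Delta$-variety {\it parametrized by $V$} through $\mathcal P$. Its function field is $K=\ff\langle\mathcal P(u)\rangle$. The parametrization is {\it proper} if $K=\ff\langle u\rangle$.

If $V$ is admissible, the L\"uroth pair of $K$ gives a linear $\Delta$-variety $W$ with a group $G$ of affine automorphisms. We show that $(W,G)$ depends only on $X$, and that it classifies $X$.

\begin{theorem}\label{th-birational}
Let $X$ and $X'$ be parametrized by admissible linear $\Delta$-varieties, and let $(W,G)$ and $(W',G')$ be obtained as above. If $X$ and $X'$ are $\Delta$-birationally equivalent over $\ff$, there is an affine isomorphism $W\to W'$ that conjugates $G$ onto $G'$. If $\ff$ is differentially closed, then $X$ and $X'$ are $\Delta$-birationally equivalent over $\ff$ if and only if such an isomorphism exists over $\ff$.
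\end{theorem}

\begin{proof}
Suppose that the function fields are isomorphic over $\ff$. After applying an element of $\Aut(\E/\ff)$ to the second generic point, we may assume that they are the same subfield $K$ of $\E$. Let $y$ be a tuple of generators of $K$. Applying Lemma \ref{lm-reduced} in the two parametrizing fields, we get $y=\Phi(v)=\Phi'(v')$ with both pairs reduced. By Theorems \ref{th-main} and \ref{th-galois}, we may take $W$ and $W'$ to be the loci of $v$ and $v'$, with $G=G(W,\Phi)$ and $G'=G(W',\Phi')$.

By Theorem \ref{th-rigid}, the set
$$\{g\in\Aff_r(\E)\ :\ gW=W',\ \Phi'\circ g=\Phi\}$$
is nonempty. Each of its elements conjugates $G$ onto $G'$. The set is constructible over $\ff$, so it has a point over $\ff$ when $\ff$ is differentially closed.

Conversely, an affine isomorphism over $\ff$ that conjugates $G$ onto $G'$ identifies the two fields of invariants.
\end{proof}

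\begin{cor}\label{cor-proper}
Let $X$ be parametrized by an admissible $V$, and write $\mathcal P(u)=\Phi(v)$ with $(W,\Phi)$ reduced. Then $X$ has a proper parametrization by some linear $\Delta$-variety if and only if $G(W,\Phi)$ is trivial. In that case $\Phi$ is a proper parametrization of $X$ by $W$.
\end{cor}

\begin{proof}
If the group is trivial, then $K=\ff\langle v\rangle$ by Theorem \ref{th-main}. Conversely, suppose that $K=\ff\langle w\rangle$ for a generic point $w$ of a linear $\Delta$-variety $W'$. With $L=\ff\langle u\rangle$, the module $M(W')_L=(\Omega_{K/\ff})_L$ is a nonzero submodule of $M(V)_L$. So $W'$ is admissible. The L\"uroth pair of $K$ inside $\ff\langle w\rangle$ has trivial group. By Theorem \ref{th-birational}, $G(W,\Phi)$ is trivial.
\end{proof}

When the field operations, the derivations and the equality test of $\ff$ are computable, these results are effective.

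\bigskip
\noindent\textbf{Algorithm Linear-L\"uroth}

\smallskip
\noindent\textbf{Input}: Equations of an admissible linear $\Delta$-variety $V$, and a tuple $\mathcal P(u)\in\ff\langle u\rangle^s\setminus\ff^s$.

\smallskip
\noindent\textbf{Output}: The L\"uroth pair of $\ff\langle\mathcal P(u)\rangle$, and either a proper re-parametrization by a linear $\Delta$-variety or the statement that none exists.

\begin{itemize}
\item[1.] Compute a characteristic set of the linear equations of $V$. Use it to write $\mathcal P(u)=\Phi(v)$, where $v$ consists of parametric derivatives.
\item[2.] While the vectors $\partial\Phi/\partial x_k$ are linearly dependent over $\ff$, make a linear change of $v$ so that $\Phi$ does not involve the last variable, and delete that variable.
\item[3.] By linear elimination, compute a characteristic set $R_1,\ldots,R_l$ of the locus $W$ of $v$.
\item[4.] Let $a$ be an $r\times r$ matrix and $b$ a column of new $\Delta$-indeterminates. Form a system $\Sigma$ from the inequation $\det a\ne0$, the equations expressing $\Phi(ax+b)=\Phi(x)$, and the equations expressing that each $R_j(ax+b)$ has remainder zero with respect to $R_1(x),\ldots,R_l(x)$.
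\item[5.] Use the Rosenfeld--Gr\"obner algorithm \cite{BLOP} to test whether $(a,b)=(1,0)$ is the only solution of $\Sigma$. Return $v$ and $\Sigma$. If the solution is unique, also return the parametrization $\Phi$ by $W$. Otherwise report that no proper re-parametrization exists.
\end{itemize}

\noindent\textbf{Proof of Correctness.} Parametric derivatives have linearly independent classes in $M(V)$, and step 2 preserves this property. So $(W,\Phi)$ is reduced. The solutions of $\Sigma$ are the $g\in\Aff_r(\E)$ with $\Phi\circ g=\Phi$ and $gW\subseteq W$. The irreducible varieties $gW$ and $W$ have the same differential dimension polynomial, so this inclusion is an equality. Thus $\Sigma$ defines $G(W,\Phi)$. Theorem \ref{th-main} and Corollary \ref{cor-proper} give the result. \qed

\begin{example}
Let $u_t=u_{xx}$ and $\mathcal P(u)=u_x+u_{xx}^2$. The algorithm returns $v=(u_x,u_{xx})$ and the trivial group. So $z+z_x^2$, with $z_t=z_{xx}$, is a proper re-parametrization.

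For $\mathcal P(u)=u_x/u$ the group is $C^*$. Hence Burgers' equation is not $\Delta$-birationally equivalent to any linear system, whatever the order and the number of unknowns.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M. Artin, D. Mumford. Some elementary examples of unirational varieties which are not rational. {\it Proc. London Math. Soc.} 25 (1972), 75--95.

\bibitem{Bjork} J.-E. Bj\"ork. {\it Rings of Differential Operators}. North-Holland, Amsterdam, 1979.

\bibitem{BLOP} F. Boulier, D. Lazard, F. Ollivier, M. Petitot. Computing representations for radicals of finitely generated differential ideals. {\it Appl. Algebra Engrg. Comm. Comput.} 20 (2009), 73--121.

\bibitem{CS} P. J. Cassidy, M. F. Singer. A Jordan--H\"older theorem for differential algebraic groups. {\it J. Algebra} 328 (2011), 190--217.

\bibitem{Cole} J. D. Cole. On a quasi-linear parabolic equation occurring in aerodynamics. {\it Quart. Appl. Math.} 9 (1951), 225--236.

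\bibitem{Gabber} O. Gabber. The integrability of the characteristic variety. {\it Amer. J. Math.} 103 (1981), 445--468.

\bibitem{Hopf} E. Hopf. The partial differential equation $u_t+uu_x=\mu u_{xx}$. {\it Comm. Pure Appl. Math.} 3 (1950), 201--230.

\bibitem{HP} E. Hrushovski, A. Pillay. Weakly normal groups. In {\it Logic Colloquium '85}, North-Holland, Amsterdam, 1987, 233--244.

\bibitem{Johnson} J. Johnson. K\"ahler differentials and differential algebra. {\it Ann. of Math.} 89 (1969), 92--98.

\bibitem{Kolchin1944} E. R. Kolchin. Extensions of differential fields, II. {\it Ann. of Math.} 45 (1944), 358--361.

\bibitem{Kolchin1947} E. R. Kolchin. Extensions of differential fields, III. {\it Bull. Amer. Math. Soc.} 53 (1947), 397--401.

\bibitem{Kolchin1973} E. R. Kolchin. {\it Differential Algebra and Algebraic Groups}. Academic Press, New York, 1973.

\bibitem{KS} P. Kumbhakar, V. R. Srinivasan. Differential subfields of strongly normal extensions and algebraic differential equations. arXiv:2507.16435, 2025.

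\bibitem{LiWei} W. Li, C.-R. Wei. On the partial differential L\"uroth's theorem. arXiv:2210.05469, 2022.

\bibitem{Luroth} J. L\"uroth. Beweis eines Satzes \"uber rationale Curven. {\it Math. Ann.} 9 (1875), 163--165.

\bibitem{McGrail} T. McGrail. The model theory of differential fields with finitely many commuting derivations. {\it J. Symbolic Logic} 65 (2000), 885--913.

\bibitem{MPS} R. Moosa, A. Pillay, T. Scanlon. Differential arcs and regular types in differential fields. {\it J. Reine Angew. Math.} 620 (2008), 35--54.

\bibitem{Ollivier} F. Ollivier. Une r\'eponse n\'egative au probl\`eme de L\"uroth diff\'erentiel en dimension 2. {\it C. R. Acad. Sci. Paris S\'er. I} 327 (1998), 881--886.

\bibitem{PZ} A. Pillay, M. Ziegler. Jet spaces of varieties over differential and difference fields. {\it Selecta Math.} 9 (2003), 579--599.

\bibitem{PRT} B. Pineau, J. P. G. Ramos, M. A. Taylor. Phase retrieval for Schr\"odinger evolutions. arXiv:2609.30511, 2026.

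\bibitem{Ritt} J. F. Ritt. {\it Differential Equations from the Algebraic Standpoint}. Amer. Math. Soc., New York, 1932.

\bibitem{Suer} S. S\"uer. On subgroups of the additive group in differentially closed fields. {\it J. Symbolic Logic} 77 (2012), 369--391.

\bibitem{SS} S. I. Svinolupov, V. V. Sokolov. Factorization of evolution equations. {\it Russian Math. Surveys} 47:3 (1992), 127--162.

\end{thebibliography}
\end{document}
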